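\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dif}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\G}{\mathcal G}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newenvironment{result}[1]{\begin{quote}{\bf (#1)}\ \itshape}{\end{quote}}

\begin{document}

\title{\bf The Boussinesq generating equation.\\
Its similarity reduction and the Garnier transcendents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tongas and Nijhoff reduced the generating equation of the Boussinesq hierarchy to a six-parameter system of ordinary differential equations, which they conjectured to be of Garnier type. We extend the reduction to arbitrary rank $N$ and identify it with the Fuji--Suzuki--Tsuda system. It is therefore isomonodromic and has the Painlev\'e property. It cannot, however, be solved by Garnier transcendents. For $N\ge3$ and all admissible parameters, we prove that the components of a generic solution are algebraically independent over the field generated by all solutions of all Schlesinger systems of rank less than $N$, restricted to arbitrary algebraic curves. This applies to almost every similarity solution of the hyperbolic Ernst equations for an Einstein--Maxwell--Weyl field.
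\end{abstract}

\section{Introduction}

Integrable partial differential equations (PDE) are a rich source of special functions, because their similarity solutions obey ordinary differential equations (ODE) of Painlev\'e type. Each such ODE raises two questions: which isomonodromy problem it describes, and whether its solutions are new functions. An answer to the first does not settle the second, since linear systems of different rank can have the same deformation equations. The Painlev\'e VI equation, for instance, governs both a $2\times2$ and a $3\times3$ system \cite{Harnad}.

Reductions with many parameters come from the \emph{generating} PDEs, each of which encodes a whole hierarchy. The one for the Korteweg--de Vries hierarchy reduces to the full Painlev\'e VI equation \cite{NHJ}. Tongas and Nijhoff \cite{TN} found its Boussinesq counterpart, and reduced it to two coupled second order ODEs with six parameters. They conjectured that these are of Garnier type, and left open both their isomonodromy problem and their relation to the Garnier systems and the Painlev\'e VI hierarchy, cf.\ \cite{NW}. Counting constants does not decide the matter, as the two-variable Garnier system with one time frozen also has order four and six parameters. A lattice analogue was given in \cite{TN2}, and a projective formulation of the PDE recently in \cite{NPZZ}, but we know of no answer to the conjecture.

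The isomonodromy equations of Fuchsian systems with four-dimensional phase space have meanwhile been classified into the Garnier, Fuji--Suzuki, Sasano and matrix Painlev\'e VI systems \cite{Sakai}, and their autonomous limits have been studied through their spectral curves \cite{Nak}. This classifies the linear problems, and does not exclude algebraic relations between the nonlinear solutions. Such relations have been studied for the second order Painlev\'e equations, see \cite{FN}. Dubrovin and Mazzocco \cite{DM} asked which solutions of a Schlesinger system can be expressed through those of a smaller one, and gave sufficient conditions in terms of the monodromy.

In this paper we settle both readings of the conjecture. If ``Garnier type'' means membership of the same family of isomonodromy equations, it is true. If it means that the general solution can be expressed algebraically by Garnier transcendents, it is false. It remains false if one allows any number of Garnier transcendents, generic or special, with any number of variables, any exponents, and any algebraic functions as arguments. We prove the corresponding statements in every rank $N\geq 3$. The obstruction is of Abel--Ruffini type: the eigenvalues of a certain monodromy matrix are permuted by the full symmetric group $S_N$, and no algebraic covering of the phase space reduces this group.

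Section 2 derives the reduction and its Schlesinger form, which is result (I). Section 3 constructs an open family of solutions near a fixed singularity, and Section 4 determines how the monodromy eigenvalues branch. Section 5 gives expansions of arbitrary Schlesinger solutions. These are combined in Section 6 to prove the main result (II), which is applied to the Ernst equations in Section 7. We close with some remaining questions.

\section{The similarity reduction and its Schlesinger form}

\subsection{The reduced system}

Let $N\ge2$ and $n,m\in\C$. For functions $a_i,b_i,f_i$ of $(\tau,\sigma)$, $i=1,\dots,N-1$, consider
\begin{equation}\label{pde}
\begin{gathered}
(\tau-\sigma)a_{i,\sigma}=\xi\,(a_i-b_i),\qquad
(\tau-\sigma)b_{i,\tau}=\eta\,(a_i-b_i),\\
(\tau-\sigma)f_{i,\tau\sigma}=\eta f_{i,\sigma}-\xi f_{i,\tau},
\end{gathered}
\end{equation}
where $\xi=m+\sum_j(a_j-b_j)f_{j,\sigma}$ and $\eta=n-\sum_j(a_j-b_j)f_{j,\tau}$. For $N=3$, elimination of $a_i,b_i$ gives the generating PDE of the Boussinesq hierarchy \cite[\S5.1]{TN}.

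The similarity solutions are those for which $f_i$ is homogeneous of degree $\kappa_i=2\alpha_i$, and $a_i,b_i$ are homogeneous of degree $1-\kappa_i$. We put $\kappa_0=1$. The only restriction on the parameters in this paper is that
\begin{equation}\label{adm}
\kappa_0,\kappa_1,\dots,\kappa_{N-1}\ \text{are distinct and nonzero.}
\end{equation}
The quantities
\[
q_i=f_{i,\tau}/f_{i,\sigma},\qquad p_i=(a_i-b_i)f_{i,\sigma},\qquad r_i=b_if_{i,\sigma}
\]
depend only on $t=\tau/\sigma$. Euler's identity turns (\ref{pde}) into
\begin{subequations}\label{ode}
\begin{align}
t(t-1)q_i'&=(t-1)(\kappa_i-1)q_i-(\eta-\xi q_i)(1+tq_i),\label{odeq}\\
t(t-1)p_i'&=(t-1)(1-\kappa_i)(p_i+r_i)-\xi p_i(1+tq_i),\label{odep}\\
(t-1)r_i'&=\eta p_i+(\eta-\xi q_i)r_i,
\end{align}
\end{subequations}
with $\xi=m+\sum p_j$ and $\eta=n-\sum q_jp_j$. Conversely, a solution of (\ref{ode}) gives a similarity solution. One finds $d_i=f_{i,\sigma}|_{\sigma=1}$ from $(t-1)d_i'=(\eta-\xi q_i)d_i$, and then $f_i|_{\sigma=1}=(1+tq_i)d_i/\kappa_i$.

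Set $\sigma=1$, $c_i=f_{i,\tau}$ and $d_i=f_{i,\sigma}$. Complete $a,b,c,d$ to vectors in $\C^N$ by
\[
a_0=b_0=1,\qquad c_0=n-\sum_{j\ge1}q_j(p_j+r_j),\qquad d_0=m-\sum_{j\ge1}r_j .
\]
Then $a\cdot c=n$, $b\cdot d=m$, $a\cdot d=\xi$ and $b\cdot c=\eta$. With $K=\diag(\kappa_0,\dots,\kappa_{N-1})$ we have
\begin{align*}
(t-1)b'&=\eta(a-b),& ta'&=(1-K)a-\xi(a-b)/(t-1),\\
(t-1)d'&=\eta d-\xi c,& tc'&=(K-1)c-d'.
\end{align*}
The equations for $c_0$ and $d_0$ follow from the others by differentiating $a\cdot c=n$ and $b\cdot d=m$. Hence $A=ac^T$ and $B=bd^T$ satisfy
\begin{equation}\label{schl}
(t-1)B'=[A,B],\qquad tA'=[A,K]-\frac{[A,B]}{t-1}.
\end{equation}
These are the Schlesinger equations of the Fuchsian system
\begin{equation}\label{lax}
\Psi_{,\zeta}=\Big(-\frac{K+A+B}{\zeta}+\frac{A}{\zeta-t}+\frac{B}{\zeta-1}\Big)\Psi,
\end{equation}
whose deformation is $\Psi_{,t}=-A\Psi/(\zeta-t)$.

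A general pair of rank one matrices with traces $n,m$ has exactly one conjugate, under diagonal matrices, with $a_0=b_0=d_1=\dots=d_{N-1}=1$. Thus $(q,p,r)$ are birational coordinates on such pairs, modulo the conjugations that preserve $K$.

\subsection{First integrals}

By (\ref{schl}), $t(K+A+B)'=[A,K+A+B]$. The coefficients $I_i$ in
\begin{equation}\label{det}
\frac{\det(z-K-A-B)}{\det(z-K)}=1-\sum_{i=0}^{N-1}\frac{I_i}{z-\kappa_i}
\end{equation}
are therefore first integrals, and their sum is $n+m$. Since $A+B$ has rank at most two, the left side is a $2\times2$ determinant. Expanding it gives
\begin{equation}\label{Iab}
I_i=a_ic_i+b_id_i+\sum_{j\ne i}\frac{(a_ib_j-a_jb_i)(c_id_j-c_jd_i)}{\kappa_j-\kappa_i}.
\end{equation}
For $i\ge1$ this reads
\begin{equation}\label{Iqp}
I_i=q_ip_i+(1+q_i)r_i-\frac{p_i(q_id_0-c_0)}{\kappa_i-1}
+\sum_{j\ne0,i}\frac{(p_ir_j-p_jr_i)(q_i-q_j)}{\kappa_j-\kappa_i}.
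\end{equation}
These expressions are affine in $r$. The determinant $\Delta(q,p)=\det(\partial I_i/\partial r_j)$ equals $\prod(1+q_i)$ at $p=0$, so it is a nonzero polynomial.

We now fix \emph{arbitrary} values of $I_1,\dots,I_{N-1}$ and solve (\ref{Iqp}) for $r$. Equations (\ref{odeq}), (\ref{odep}) become a closed system $\mathcal P_N$, with $2N$ parameters, on
\[
X=\{y=(q,p)\in\C^{2N-2}:\ \Delta(y)\ne0\}.
\]

\subsection{The six-parameter system}

Let $N=3$. In \cite[\S6]{TN} one writes $f_i=F_i(t)(\tau\sigma)^{\alpha_i}$, and $P_i,R_i$ denote the values of $a_i,b_i$ on $\tau\sigma=1$. With $\delta_i=a_i-b_i$, formula (\ref{Iab}) becomes
\begin{align*}
(\kappa_1-1)I_1={}&-\delta_1^2c_1d_1-\tfrac12\delta_1\delta_2(c_1d_2+c_2d_1)\\
&+c_1\big((\kappa_1-1)a_1-m\delta_1\big)+d_1\big((\kappa_1-1)b_1+n\delta_1\big)\\
&-\tfrac12(c_1d_2-c_2d_1)\Big[(a_1b_2-a_2b_1)\frac{\alpha_1+\alpha_2-1}{\alpha_1-\alpha_2}+b_1b_2-a_1a_2\Big].
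\end{align*}
This has degree zero, so it may be evaluated on $\tau\sigma=1$, where $c_i=t^{-1/2}(\alpha_iF_i+tF_i')$ and $d_i=t^{1/2}(\alpha_iF_i-tF_i')$. It then agrees term by term with the integral $s_1$ of \cite{TN}. The full dictionary is
\begin{equation}\label{dict}
\G_i=\frac{tF_i'}{\alpha_iF_i}=\frac{tq_i-1}{tq_i+1},\qquad
Q_i=\frac{\delta_if_i}{\sigma}=\frac{p_i(1+tq_i)}{2\alpha_i},\qquad
s_i=(2\alpha_i-1)I_i .
\end{equation}
Indeed, (\ref{odeq}) takes the form
\begin{align*}
t(t-1)\G_i'={}&\alpha_i(t-1)(1-\G_i^2)+m(1+\G_i)-nt(1-\G_i)\\
&+2\sum_j\alpha_j(1-\G_i\G_j)Q_j .
\end{align*}
The matrix $(1-\G_i\G_j)$ has determinant $-(\G_1-\G_2)^2$, and solving for $Q_1,Q_2$ reproduces the auxiliary quantities so named in \cite{TN}. The two second order ODEs there are the relations $s_i=\text{const}$, with $r$ eliminated by (\ref{odep}).\footnote{In the eliminated form displayed in the arXiv version of \cite{TN}, the term $((t-1)\G_1-(t+1))Q_1'$ should carry a factor $\alpha_1$. We use the system as it is derived there.} So the six-parameter system is $\mathcal P_3$, and $\C(t,q,p)=\C(t,\G_1,\G_2,\G_1',\G_2')$.

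By Malgrange's theorem \cite{Mal}, a solution of the Schlesinger equations with arbitrary initial residues extends meromorphically to the universal cover of the space of pole configurations. We have thus shown the following.

\begin{result}{I}
The system $\mathcal P_N$ is the Schlesinger system of (\ref{lax}), written in the coordinates $(q,p)$. The exponents are $(n,0,\dots,0)$ at $\zeta=t$, $(m,0,\dots,0)$ at $\zeta=1$, $(\kappa_0,\dots,\kappa_{N-1})$ at infinity, and at $\zeta=0$ the negatives of the roots of the numerator in (\ref{det}). All solutions are meromorphic on the universal cover of $\C\setminus\{0,1\}$. For $N=3$, the birational map (\ref{dict}) identifies $\mathcal P_3$ with the system of Tongas and Nijhoff.
\end{result}

For general parameters the spectral type is $(N-1,1),(N-1,1),(1^N),(1^N)$. Tsuda \cite{Tsuda} showed that this Schlesinger system is the member $\mathcal H_{N,1}$ of a family of polynomial Hamiltonian systems, in which the Garnier systems are the members $\mathcal H_{2,k}$. For $N=3$ it is the coupled Painlev\'e VI system of Fuji and Suzuki \cite{FS,Sakai}. This proves the conjecture in its broad sense.

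\section{Solutions near $t=0$}

\subsection{Spectral coordinates}

Put $\Lambda=-K-B$, and let
\[
\chi(z)=\det(z-\Lambda)=\prod_{k=1}^N(z-\lambda_k),\quad
\chi_0(z)=\det(z-\Lambda+A),\quad \chi_\infty(z)=\det(z+K).
\]
The polynomials $\chi_0,\chi_\infty$ and the sum $\sum\lambda_k$ are constant on $X$. As $A$ and $B$ have rank at most one,
\begin{equation}\label{rk1}
1+\tr\big((z-\Lambda)^{-1}A\big)=\frac{\chi_0(z)}{\chi(z)},\qquad
1-\tr\big((z-\Lambda)^{-1}B\big)=\frac{\chi_\infty(z)}{\chi(z)} .
\end{equation}

The $\lambda_k$ obey no further relation on $X$. To see this, note that $\chi/\chi_\infty=1+\sum_iB_{ii}/(z+\kappa_i)$ with $B_{ii}=r_i$ for $i\ge1$. It therefore suffices to show that the $r_i$ are independent. The subspace $q=(1,\dots,1)$ lies in $X$, and on it (\ref{Iqp}) gives
\[
2r_i=I_i-p_i+p_i\Big(m-n+\sum p_j\Big)\big/(\kappa_i-1).
\]
The Jacobian of the right sides with respect to $p$ has leading term $2(\sum p_j)^{N-1}/\prod_{i\geq1}(\kappa_i-1)$, which is nonzero.

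Hence, on a nonempty Zariski open part of $X$, the $\lambda_k$ are distinct and are not roots of $\chi_0\chi_\infty$. There (\ref{rk1}) determines the diagonal entries of $A$ and $B$ in an eigenbasis of $\Lambda$, and they are nonzero. After rescaling the basis,
\begin{equation}\label{coord}
A_{kl}=\frac{\chi_0(\lambda_k)}{\chi'(\lambda_k)}\,\frac{u_k}{u_l},\qquad
B_{kl}=-\frac{\chi_\infty(\lambda_k)}{\chi'(\lambda_k)},
\end{equation}
for unique $u_k\in\C^*$ with $u_N=1$.

Conversely, for any such $\lambda$ and $u$, the matrices (\ref{coord}) have rank one and traces $n,m$, they satisfy (\ref{rk1}), and $-\Lambda-B$ is conjugate to $K$. The pairs $(\lambda,u)$ which give points of $X$ form a nonempty Zariski open subset $T$ of an irreducible variety. So $T$ is a \emph{connected} unramified covering, with group $S_N$, of a Zariski open subset of $X$. We use $(\lambda,u)$ as local coordinates on $X$.

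\subsection{Convergent series}

The next construction is a version of the iteration of Sato, Miwa and Jimbo \cite{SMJ,Jimbo}. With $\theta=t\,\dif/\dif t$, equations (\ref{schl}) are
\[
\theta A=[\Lambda,A]+\frac{t}{1-t}[A,B],\qquad \theta B=-\frac{t}{1-t}[A,B].
\]
Take a small ball in $T$ on which $|\lambda_k-\lambda_l|<1/8$. Let $A^\circ,B^\circ$ be the matrices (\ref{coord}) at $u=(1,\dots,1)$, and use the basis in which $K=-\diag(\lambda)-B^\circ$. Keep $\lambda$ constant, and let $u$ evolve by $\theta u_k=(\lambda_k-\lambda_N)u_k$. With $\varepsilon=t^{1/4}$ and $D=\diag(u)$, we look for a solution of the form
\[
A=D(A^\circ+\varepsilon g)D^{-1},\qquad B=B^\circ+\varepsilon^2e .
\]
The equations for $g$ and $e$ are
\begin{equation}\label{fix}
\begin{aligned}
(\theta+\tfrac14)g&=\Big[A^\circ+\varepsilon g,\ \varepsilon D^{-1}\Big(e+\frac{\varepsilon^2B}{1-\varepsilon^4}\Big)D\Big],\\
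(\theta+\tfrac12)e&=-\frac{\varepsilon}{1-\varepsilon^4}\big[\varepsilon D(A^\circ+\varepsilon g)D^{-1},\ B\big].
\end{aligned}
\end{equation}

Treat $\varepsilon$ and $\varepsilon_{kl}=\varepsilon u_k/u_l$, $k\ne l$, as independent variables, and work in the Banach algebra of absolutely convergent power series on a small polydisc. The operator $\theta$ multiplies each monomial by a number with nonnegative real part. Therefore the operators on the left of (\ref{fix}) have inverses of norm at most $4$. The right sides are polynomials in $g,e$ whose coefficients vanish at the origin. On a small enough polydisc, the contraction principle gives a solution which is holomorphic in $\lambda$. The moduli of all the variables decrease as $t\downarrow0$, so the series converge on $(0,t_0]$ if they converge at $t_0$.

Both $D^{-1}AD$ and $B$ obey equations $\theta Z=[Z,O(t^{1/8})]$, so they are conjugate to their limits $A^\circ$ and $B^\circ$. Also $D^{-1}(\Lambda-A)D$ tends to $\diag(\lambda)-A^\circ$, so the first integrals have the prescribed values. We obtain a holomorphic map
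\[
y=\Theta(\varepsilon,\lambda,u)\in X
\]
for small $\varepsilon$, which carries the above evolution of $(\lambda,u)$ to solutions of $\mathcal P_N$. The point $\Theta(0,\lambda,u)$ has coordinates $(\lambda,u)$, so $\Theta(\varepsilon,\cdot)$ is locally biholomorphic.

For a rational function $\varphi(t,y)$ we write
\[
\widehat\varphi(\varepsilon,\lambda,u)=\varphi\big(\varepsilon^4,\Theta(\varepsilon,\lambda,u)\big).
\]
This is a quotient of convergent power series in $\varepsilon,\varepsilon_{kl}$, with coefficients holomorphic in $\lambda$.

\section{Branching of the monodromy eigenvalues}

From now on $N\ge3$. Let $M(t,y)$ be the monodromy matrix of (\ref{lax}) along $|\zeta|=1/2$. It is holomorphic for $|t|<1/2$ and $y\in X$, including $t=0$, and its determinant is constant. The number $e^{2\pi\ii z}$ is an eigenvalue of $M$ exactly when the operator
\[
\mathcal L=z+\zeta\partial_\zeta-\Lambda+B\sum_{k\ge1}\zeta^k-A\sum_{k\ge1}(t/\zeta)^k ,
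\]
acting from $H^1$ to $L^2$ of this circle, has a kernel. At $t=0$ the eigenvalues are $e^{2\pi\ii\lambda_k}$. The same formula holds for $M(\varepsilon^4,\Theta(\varepsilon,\lambda,u))$, because the spectrum is constant along a solution, and $tA\to0$, $B\to B^\circ$ as $t\downarrow0$.

\subsection{The discriminant near a resonance}

Fix an integer $h\ge1$. Choose a point $y_*$ of $T$ at which $\lambda_1-\lambda_2=h$, no other pair of the $\lambda_k$ differs by an integer, and $\chi_0\chi_\infty$ has no root among $\lambda_2+1,\dots,\lambda_2+h-1$. Since $N\ge3$, neither $\lambda_2$ nor any of the other differences is constant on the hypersurface $\lambda_1-\lambda_2=h$. Such points are therefore dense in it. For all large $h$, they can be found in any given nonempty Zariski open set.

We proceed as for the instability gaps of Hill's equation, using the basis $e_1,\dots,e_N$ of (\ref{coord}). At $(z,t,y)=(\lambda_2,0,y_*)$, the operator $\mathcal L$ is a diagonal operator plus one that strictly raises the degree in $\zeta$. The diagonal part vanishes only on the two modes $e_2$ and $\zeta^he_1$.

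The compression of $\mathcal L$ to the remaining modes is Fredholm of index zero. It is also injective. Indeed, a vector in its kernel has no modes of very negative degree, since the compression to those is invertible, and its lowest mode then gives a contradiction. So this compression is invertible nearby, and $\mathcal L$ has a kernel exactly when its holomorphic $2\times2$ Schur complement $S$ is singular.

At $t=0$ the diagonal entries of $S$ are $z-\lambda_2$ and $z+h-\lambda_1$. The entry leading from $e_2$ to $\zeta^he_1$ is a sum over increasing chains of degrees from $0$ to $h$. For the opposite entry, note that a term of order $t^j$ lowers the degree by at most $j$. That entry is thus divisible by $t^h$, and only decreasing chains contribute to its leading term. Put $R_k=(z+k-\Lambda)^{-1}$. Since $BR_kB=\tr(R_kB)B$, and likewise for $A$, the two entries are
\[
B_{12}\prod_{k=1}^{h-1}(1-\tr R_kB)+O(t),\qquad
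-t^h\Big(A_{21}\prod_{k=1}^{h-1}(1+\tr R_kA)+O(t)\Big).
\]

Let $z_0(t,y)$ and $z_1(t,y)$ be the zeros of the diagonal entries, and put
\[
\omega=z_1-z_0=\lambda_1-\lambda_2-h+O(t).
\]
The equation $\det S=0$ has the form $(z-z_0)(z-z_1)=t^h\beta(z,t,y)$, with $\beta$ holomorphic. Apply the Weierstrass preparation theorem, treating the factor $t^h$ as an independent small variable. It shows that the squared difference of the two roots near $\lambda_2$ is
\begin{equation}\label{disc}
\mathcal D=\omega^2+t^hw(t,y),
\end{equation}
where $w$ is holomorphic and equals $4\beta|_{z=\lambda_2}$ on $t=\omega=0$. By (\ref{rk1}),
\begin{equation}\label{w}
w\big|_{t=\omega=0}=-4A_{21}B_{12}\prod_{k=1}^{h-1}
\frac{\chi_0(\lambda_2+k)\,\chi_\infty(\lambda_2+k)}{\chi(\lambda_2+k)^2}.
\end{equation}
This is $u_2/u_1$ times a nonvanishing function of $\lambda$.

The other eigenvalues $e^{2\pi\ii\rho_k}$, $k\ge3$, of $M$ are simple, and $\rho_k=\lambda_k+O(t)$ is holomorphic. We take $(t,\omega,\rho_3,\dots,\rho_N,u_1,\dots,u_{N-1})$ as coordinates near $(0,y_*)$. By (\ref{w}), both $w$ and $w_{,u_1}$ are nonzero there.

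\subsection{Two consequences}

Let $H(t,y)$ be a nonzero polynomial, which we may assume is not divisible by $t$. Choose $h$ and $y_*$ with $H(0,y_*)\ne0$. For small $t\ne0$, the function (\ref{disc}) has two simple zeros $\omega\approx\pm(-t^hw)^{1/2}$. A small circle around one of them interchanges two eigenvalues of $M$ and fixes the others. It bounds a disc on which $H\ne0$.

Moreover, the part of $T$ where no difference $\lambda_k-\lambda_l$, $k\neq l$, is an integer is connected. So finitely many loops in $X$ induce all permutations of the eigenvalues of $M(0,\cdot)$. They do the same for $M(t,\cdot)$ when $t$ is small, and they can be moved off $H=0$. Conjugating the small circle by these loops gives the first consequence.

\begin{result}{A}
For every sufficiently small $t\ne0$, each transposition of the eigenvalues of $M(t,\cdot)$ is induced by a loop which is contractible in $\{y\in X: H(t,y)\ne0\}$.
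\end{result}

Next, let $\varphi(t,y)$ be rational and not in $\C(t)$, and suppose that $\widehat\varphi$ does not depend on $u$. Subtracting a Laurent polynomial in $t$ and dividing by a power of $t$, we may assume that $\varphi=\varphi_0(y)+O(t)$ with $\varphi_0$ nonconstant. Putting $\varepsilon=0$ shows that $\varphi_0$ is a symmetric rational function of $\lambda$. Also
\[
\dif t\wedge\dif\tr M\wedge\dots\wedge\dif\tr M^{N-1}\wedge\dif\varphi=0
\]
on an open set, and hence for all $|t|<1/2$ and $y\in X$.

Choose $y_*$ so that $\varphi$ is regular at $(0,y_*)$. Near this point the traces are functions of $\mathcal D,\rho_3,\dots,\rho_N$, with generically nonzero Jacobian. It follows that
\[
\varphi_{,\omega}\,t^hw_{,u_1}=\varphi_{,u_1}\,\mathcal D_{,\omega}.
\]
The equation $\mathcal D_{,\omega}=2\omega+t^hw_{,\omega}=0$ defines a smooth hypersurface through $(0,y_*)$, on which $t$ is not identically zero. Hence $\varphi_{,\omega}$ vanishes on it, and $(\partial_{\lambda_1}-\partial_{\lambda_2})\varphi_0=0$ at $y_*$.

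This holds on a dense subset of $\lambda_1-\lambda_2=h$ for all large $h$. Since $\varphi_0$ is rational, it holds identically. By symmetry $\varphi_0$ is then constant, which is a contradiction. This is the second consequence.

\begin{result}{B}
If $\varphi(t,y)$ is rational and not in $\C(t)$, then $\partial_u\widehat\varphi\not\equiv0$.
\end{result}

\section{Schlesinger systems along algebraic curves}

\subsection{Fields of expansions}

Let $V\subset\C$ be a $\Q$-subspace containing $\Q$. Let $\mathcal R_V$ be the ring of germs at $t=+0$ generated by $\log t$, the powers $t^\alpha$ with $\alpha\in V$, and the convergent power series in finitely many monomials $t^\alpha(\log t)^j$ with $\alpha\in V$, $\operatorname{Re}\alpha>0$, $j\ge0$.

Each element has an absolutely convergent expansion $\sum_\alpha P_\alpha(\log t)t^\alpha$ with polynomials $P_\alpha$. Only finitely many $\alpha$ occur in any left half-plane, and the expansion is also asymptotic. It is unique, because a nonzero trigonometric polynomial in $\log t$ does not tend to zero. Ordering the exponents by real and then imaginary part shows that $\mathcal R_V$ is an integral domain. We denote its field of fractions by $\mathcal F_V$.

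Consider the solution $y(t)$ of Section 3.2 through a point $(\varepsilon_0,\lambda,u)$, $\varepsilon_0>0$, at which the denominator of $\widehat\varphi$ is nonzero. Suppose that $\varphi(t,y(t))\in\mathcal F_V$, and that the numbers $\lambda_j-\lambda_N$, $j<N$, are $\Q$-independent modulo $V$.

For each $k<N$ there is then a $\Q$-linear map $\ell:\C\to\Q$ with $\ell(V)=0$ and $\ell(\lambda_j-\lambda_N)=\delta_{jk}$. The rule $t^\alpha\mapsto\ell(\alpha)t^\alpha$, $\log t\mapsto0$ defines a derivation of formal expansions and their quotients. It annihilates $\mathcal F_V$, and acts on power series in $\varepsilon,\varepsilon_{ij}$ as $u_k\partial_{u_k}$. Hence $\partial_u\widehat\varphi$ vanishes along the solution. We record this in contrapositive form.

\begin{result}{C}
If $\partial_u\widehat\varphi\ne0$ at the initial point and $\varphi(t,y(t))\in\mathcal F_V$, then $\nu\cdot\lambda\in V$ for some nonzero $\nu\in\Z^N$ with $\sum\nu_k=0$.
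\end{result}

\subsection{Expansion of an arbitrary solution}

Let $x_1(t),\dots,x_J(t)$ be distinct algebraic functions. The Schlesinger system along the curve $x(t)$ is
\begin{equation}\label{gen}
\dif C_j=\sum_{l\ne j}[C_l,C_j]\,\dif\log(x_j-x_l),
\end{equation}
and its \emph{rank} is the size of the matrices $C_j$. It is the compatibility condition of $\dif Y=\sum_jC_j\,\dif\log(\zeta-x_j)\,Y$. By Malgrange's theorem, its solutions continue meromorphically along a small interval $(0,t_0]$. We need the following statement, with no assumption on the solution.

\begin{result}{D}
There are finitely many loops in the complement of the poles, depending only on the branch of $x(t)$ at $t=+0$, with the following property. For every solution of (\ref{gen}), the entries of the $C_j$ lie in $\mathcal F_V$, where $V$ is spanned by $1$ and the numbers $(2\pi\ii)^{-1}\log\mu$, and $\mu$ runs over the eigenvalues of the monodromy of $Y$ along these loops.
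\end{result}

For generic monodromy, series of this kind go back to \cite{SMJ,Jimbo}. We adapt the gluing of Hardy spaces used in \cite{GL,GIL}, without assuming that the limiting problems are solvable.

Replacing $t$ by a power of $t$, which does not change $\mathcal F_V$, we may take the $x_j$ meromorphic at $0$. The sum $C=\sum C_j$ is constant, and (\ref{gen}) is preserved by $x_j\mapsto t^kx_j$, $C_j\mapsto t^{kC}C_jt^{-kC}$. One of our loops will enclose all the poles, so the entries of $t^{\pm kC}$ lie in $\mathcal R_V$. We may therefore assume that the $x_j$ are holomorphic and vanish at $0$.

\emph{Decomposition of the sphere.} Choose $k_1\geq1$ such that the $x_j$ are distinct modulo $t^{k_1}$. Form the tree whose vertices are the pairs $v=(k,c)$, where $0\le k\le k_1$ and $c(t)$ is the truncation of some $x_j$ modulo $t^k$. Put $\zeta_v=(\zeta-c(t))/t^k$. For a child $v'=(k+1,c+\gamma t^k)$ we have $\zeta_v-\gamma=t\zeta_{v'}$. Fix a large number $R$, and let
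\[
U_v=\{|\zeta_v|\le R,\quad |\zeta_v-\gamma|\ge1/R\ \text{ for each child}\}.
\]
For the root we omit the first condition and include $\infty$. For small $t$, the sphere is the union of the $U_v$ and of one annulus $Rt\le|\zeta_v-\gamma|\le1/R$ for each edge. Each leaf contains one pole, at a position $\zeta_v=o_v(t)$ holomorphic in $t$, and there are no other finite poles. The loops in (D) are the cores of the annuli.

\emph{Local models.} Write $Y_v(\zeta_v,t)$ for $Y$ in the coordinate $\zeta_v$, and fix a small $t_*>0$ at which the solution is regular. Define
\[
\Phi_v=Y_v\big(\zeta_v-o_v(t)+o_v(t_*),\,t_*\big),
\]
with $o_v=0$ unless $v$ is a leaf. At fixed $\zeta_v-o_v(t)$, the logarithmic $t$-derivative of $Y_v$ is holomorphic in $U_v$, and for the root it vanishes at $\infty$. Integrate from $t_*$, making small detours around the poles of the $C_j$. We find that $G_v=Y_v\Phi_v^{-1}$ is single-valued, holomorphic and invertible on $U_v$, and that $G_{\rm root}(\infty)=1$.

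\emph{Gluing conditions.} For each edge, fix a branch of $Y$ on the annulus, with monodromy $e^{2\pi\ii E}$. The matrix $E$ is independent of $t$, and its eigenvalues lie in $V$. Given row vectors $g_v$ in the Hardy spaces $H^2(U_v)$, expand on the two boundary circles of the annulus:
\[
g_v\Phi_v=\sum_{k\in\Z}\psi^+_k(\zeta_v-\gamma)^{k+E},\qquad
g_{v'}\Phi_{v'}=\sum_{k\in\Z}\psi^-_k\zeta_{v'}^{\,k+E}.
\]
These are the boundary values of one multivalued holomorphic function on the annulus exactly when
\begin{equation}\label{glue}
\psi_k^-=\psi_k^+t^{k+E}\quad(k\ge0),\qquad
\psi_k^+=\psi_k^-t^{-k-E}\quad(k<0).
\end{equation}
If this holds for all edges, multiplication by $Y^{-1}$ gives a holomorphic function on the sphere, hence a constant row $g$. So (\ref{glue}), together with $g_{\rm root}(\infty)=g$, has the unique solution $g_v=gG_v$.

\emph{Reduction to a finite system.} Choose an integer $k_0$ larger than the moduli of all eigenvalues of the matrices $E$. The equations (\ref{glue}) with $|k|\ge k_0$, multiplied by $R^{|k|}$, define an operator from $\bigoplus_vH^2(U_v)$ to a sum of $\ell^2$ spaces. Regard $t$ and the entries of the matrices $t^{k_0\pm E}$ as independent small variables. The operator is holomorphic in them.

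At the origin only the left sides of (\ref{glue}) remain. Split each $H^2(U_v)$ into its Cauchy components, one for each boundary circle. Up to compact terms and finitely many modes, the operator is then a direct sum of Toeplitz operators. Their symbols $\Phi_v(\zeta_v-\gamma)^{-E}$ and $\Phi_{v'}\zeta_{v'}^{-E}$ are continuous and invertible, so the operator is Fredholm at the origin.

Compose the operator with a projection onto its range at the origin. The result is surjective near the origin, and its kernel has a finite holomorphic basis. Express $(g_v)$ in this basis. Finitely many conditions remain: the complementary projection, the equations with $|k|<k_0$, and the normalization at $\infty$. They form a linear system over $\mathcal R_V$ for the coefficients.

This system has exactly one solution for each small $t>0$ at which the $C_j$ are regular. So one of its maximal minors is a nonzero element of $\mathcal R_V$. By Cramer's rule, the entries of $G_{\rm root}$ and $\partial_\zeta G_{\rm root}$ at any fixed $\zeta$ with $|\zeta|>1/R$ lie in $\mathcal F_V$. The same then holds for $Y_{,\zeta}Y^{-1}=\sum_jC_j/(\zeta-x_j)$. Taking $J$ values of $\zeta$ and inverting a Cauchy matrix proves (D).

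\section{Independence from the Garnier transcendents}

We work with germs at a common value of $t$. Let $\mathcal S_k$ be the field generated by the algebraic functions of $t$ and the entries of all solutions of all systems (\ref{gen}) of rank at most $k$. The number of poles, the curves $x(t)$ and the initial data are arbitrary. The Garnier transcendents, including those of Painlev\'e VI, are algebraic functions of the poles and residues of rank two solutions \cite[Ch.~3]{IKSY}. With algebraic functions of $t$ as arguments, they are therefore algebraic over $\mathcal S_2$.

Call a solution of $\mathcal P_N$ \emph{generic} if its $2N-2$ components $q_i,p_i$ are algebraically independent over $\C(t)$. Our main result is the following.

\begin{result}{II}
Let $N\ge3$, assume (\ref{adm}), and let $n,m,I_1,\dots,I_{N-1}$ be arbitrary. Then all initial data $(t,y)$ outside a countable union of algebraic hypersurfaces give generic solutions of $\mathcal P_N$. The components of every generic solution are algebraically independent over $\mathcal S_{N-1}$.

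In particular, for a generic solution of the system of Tongas and Nijhoff, $\G_1,\G_2,\G_1',\G_2'$ are algebraically independent over the field generated by $t$ and all Garnier transcendents with algebraic arguments.
\end{result}

\subsection{Existence of generic solutions}

Suppose that $\varphi(t,y)$ is a nonconstant rational first integral. By (B), we can choose an initial point at which $\partial_u\widehat\varphi\ne0$ and the $\lambda_j-\lambda_N$ are $\Q$-independent modulo $\Q$. Along the solution, $\varphi$ is constant and so lies in $\mathcal F_\Q$. This contradicts (C).

The differential field $\C(t,y)$ thus has constant field $\C$. Consequently the Wronskian $W_k$ of the monomials in $(t,y)$ of degree at most $k$ is a nonzero rational function. If a solution satisfies a polynomial relation of degree $k$, then $W_k$ vanishes along it. So a solution through a point where no $W_k$ vanishes is generic.

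\subsection{From one relation to a family}

Let $y(t)$ be generic, and suppose that its components are dependent over $\mathcal S_{N-1}$. They are then dependent over $\C(t,Z)$, where $Z(t)$ lists the poles and matrix entries of finitely many solutions of rank less than $N$. So some elements of $\C[t,Z]$ are linearly independent over $\C(t)$ but dependent over $\C(t,y)$. A minimal such set gives
\begin{equation}\label{rel}
P_0(t,Z)=\sum_{j=1}^k\varphi_j(t,y)P_j(t,Z).
\end{equation}
Here $P_1,\dots,P_k$ are independent over $\C(t,y)$, and one of the $\varphi_j$, say $\varphi$, is not in $\C(t)$.

Remove the finitely many values of $t$ over which the joint equations for $(y,Z)$, or the algebraic curve traced by $t$ and the poles, are singular or ramified. Let $\mathcal W$ be the Zariski closure of the curve $(t,y(t),Z(t))$. It is irreducible and dominates the $(t,y)$-space. Its ideal is stable under differentiation. So the solution of the joint equations through any point of $\mathcal W$ stays in $\mathcal W$, and satisfies (\ref{rel}) with denominators cleared.

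The next step is the canonical base argument of model theory, in elementary form. The generic fibre of $\mathcal W$ over the $(t,y)$-space is geometrically reduced, and $P_1,\dots,P_k$ are linearly independent on it. Hence it has points $Z^1,\dots,Z^k$, algebraic over $\C(t,y)$, with $\det\big(P_j(t,Z^l)\big)\ne0$.

For a suitable polynomial $H\ne0$, the $Z^l$ and $\varphi_j$ are regular, and this determinant is nonzero, on a finite unramified covering $U'$ of $\{(t,y)\in\C\times X:H\ne0\}$. Each point of $U'$ supplies initial data for a solution $y(t)$ and for solutions $Z^1(t),\dots,Z^k(t)$ of lower rank. Cramer's rule applied to (\ref{rel}) gives
\begin{equation}\label{member}
\varphi(t,y(t))\in\C\big(t,Z^1(t),\dots,Z^k(t)\big).
\end{equation}

\subsection{The permutation groups}

Fix $t_0>0$ so small that $(0,t_0]$ contains none of the removed values, and that (A) and Section 3.2 apply. By (B), we may also assume that $\widehat\varphi$ is defined on the slice $\varepsilon=t_0^{1/4}$, with $\partial_u\widehat\varphi\not\equiv0$ there. Let $U_0$ be a connected component of the part of $U'$ over $t=t_0$.

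On $U_0$ the pole positions in each $Z^l$ are constant, since they can take only finitely many values. Transport the loops of (D) along $(0,t_0]$. The monodromy matrices along them form a finite collection $\mathcal M$ of holomorphic matrix functions on $U_0$, each of size less than $N$.

Let $\Omega\subset U_0$ be the set where $M(t_0,\cdot)$ and each member of $\mathcal M$ have their maximal number of distinct eigenvalues. It is the complement of a proper analytic subset, so it is connected. Continuation of the eigenvalues gives homomorphisms
\[
\varrho:\pi_1(\Omega)\to S_N,\qquad
\varrho':\pi_1(\Omega)\to S_{N-1}\times\dots\times S_{N-1},
\]
the first for $M$ and the second for $\mathcal M$. The loops in (A) are contractible, so they lift to closed loops in $U_0$, which can be moved into $\Omega$. Hence \emph{$\varrho$ is surjective}.

Take a small ball in $\Omega$ lying over the image of $\Theta(t_0^{1/4},\cdot)$, on which the denominator of $\widehat\varphi$ and the gradient $\partial_u\widehat\varphi$ do not vanish. At each of its points, (\ref{member}) and (D) give $\varphi(t,y(t))\in\mathcal F_V$, where $V$ is determined by the eigenvalues of $\mathcal M$. Apply (C), clear denominators and exponentiate. With $\mu_k=e^{2\pi\ii\lambda_k}$ we obtain
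\begin{equation}\label{mono}
\mu_1^{\nu_1}\cdots\mu_N^{\nu_N}=\text{a Laurent monomial in the eigenvalues of }\mathcal M,
\end{equation}
for some nonzero $\nu\in\Z^N$ with $\sum\nu_k=0$. There are only countably many such relations, so one of them holds on the whole ball.

Continue this relation along a loop in $\ker\varrho'$. The right side returns to itself, and hence so does the left. The $\lambda_k$ vary freely apart from their sum, so the induced permutation fixes $\nu$.

Now $\varrho(\ker\varrho')$ is a normal subgroup of $S_N$, so it fixes the whole orbit of $\nu$. This orbit spans the hyperplane $\sum\nu_k=0$, which is an irreducible and faithful representation of $S_N$. Thus $\ker\varrho'\subset\ker\varrho$, and $S_N$ is a quotient of a subgroup of a product of copies of $S_{N-1}$.

This is impossible. For $N=3,4$, the derived length of $S_N$ exceeds that of $S_{N-1}$. For $N\ge5$, every composition factor of such a subgroup has order at most $(N-1)!$, whereas $S_N$ has one of order $N!/2$. The proof of (II) is complete.

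\section{The Ernst equations}

Since (II) needs no genericity of the parameters, it applies to the gravitational subsystem of (\ref{pde}). Let $N=3$, $\tau,\sigma>0$ and $n+n^\star=m+m^\star=-1$, where $\star$ denotes complex conjugation. By \cite[\S5.3]{TN}, the constraint
\[
(a_1-b_1,\ a_2-b_2)=\frac{\sigma-\tau}{f_2+f_2^\star+f_1f_1^\star}\,(f_1^\star,\ 1)
\]
reduces (\ref{pde}) to the hyperbolic Ernst equations for an Einstein--Maxwell--Weyl field, with electromagnetic potential $f_1$ and Ernst potential $f_2$. The Einstein--Maxwell case is $n=m=-1/2$.

The similarity form $f_i=F_i(t)(\tau\sigma)^{\alpha_i}$ is compatible with the constraint when $\alpha_2=\alpha_1+\alpha_1^\star$. It leads to second order ODEs with free initial data $F_i,F_i'$. The functions $a_i,b_i$ are determined up to a common additive constant, which homogeneity fixes because $\kappa_i\ne1$. By (\ref{dict}),
\[
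(Q_1,Q_2)=\frac{1-t}{F_2+F_2^\star+F_1F_1^\star}\,(F_1F_1^\star,\ F_2).
\]

Treat the starred quantities as independent variables. These relations can be solved rationally for $F_1^\star,F_2^\star$. Hence $\G_i,Q_i,Q_i'$ are algebraically independent functions of the initial data. By (\ref{dict}) and (\ref{odep}), so are $q_i,p_i,r_i$.

Computed with (\ref{ode}), the Wronskians $W_k$ of Section 6.1 are nonzero rational functions of $(t,q,p,r)$. They and $\Delta$ therefore vanish only on a set of initial data $(t,F_i,F_i')$ of Lebesgue measure zero. Every other solution is generic for the values of $s_1,s_2$ that it determines, and (II) gives the following.

\begin{result}{III}
Assume (\ref{adm}) and $\alpha_2=\alpha_1+\alpha_1^\star$. For almost every similarity solution of the Ernst equations for an Einstein--Maxwell--Weyl field, the functions $F_1'/F_1$, $F_2'/F_2$ and their first derivatives are algebraically independent over $\mathcal S_2$.
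\end{result}

\section{Perspectives}

By (I), the solutions of $\mathcal P_N$ lie in $\mathcal S_N$. So (II) shows that each extension in the chain $\mathcal S_2\subset\mathcal S_3\subset\cdots$ is transcendental, and that generic solutions of $\mathcal P_3,\mathcal P_4,\dots$, one for each rank, are jointly algebraically independent. In particular, the step from the Korteweg--de Vries to the Boussinesq hierarchy produces new functions.

We have not treated the parameter values excluded by (\ref{adm}), nor classified the non-generic solutions, some of which are hypergeometric \cite{Tsuda}. The fields $\mathcal S_k$ are built from Fuchsian deformations with algebraic arguments, so (II) makes no claim about confluent Garnier systems, quadratures or transcendental substitutions. To include irregular singularities one would need a replacement for the expansions of Section 5.

\end{document}
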